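\documentclass[12pt]{amsart}
\usepackage{amssymb, amscd}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\uhp}{\mathbb{H}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\QZ}{\mathbb{Q}/\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\T}{\mathcal{T}_1}
\newcommand{\Griff}{\mathrm{Griff}_1}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\KH}{\mathrm{KH}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Torsion 1-cycles on Brauer towers}
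\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ma proved that a homological counterpart of the degree $4$ unramified cohomology of a smooth complex projective variety $X$ is an extension of the torsion Abel--Jacobi kernel in the Griffiths group of $1$-cycles by a finite group coming from the coniveau filtration. We show that the whole invariant is isomorphic to the torsion Abel--Jacobi kernel of a suitable rationally connected fibration over $X$. In fact the coniveau term can be cut down to any prescribed subgroup. We prove an analogue in every degree $\geq 3$. We also determine, up to a universal direct summand, which exact sequences occur in Ma's theorem when $\CH_0$ is supported on a surface.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The subject of this paper is a birational invariant which is known to be described by torsion $1$-cycles up to a finite error term. Our purpose is to describe the error term by $1$-cycles as well, and to find out which extensions can arise.

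Let $X$ be a smooth complex projective variety of dimension $d$. Write $\Griff(X)$ for its Griffiths group of $1$-cycles, and $\T(X)\subset\Griff(X)$ for the image of the homologically trivial torsion $1$-cycles with zero Abel--Jacobi invariant. For an abelian group $A$, let $\HH^q(A)$ be the Zariski sheafification of $U\mapsto H^q(U,A)$. The \emph{Kato homology} groups
\[
\KH_k(X,A)=H^{d-k}(X,\HH^d(A))
\]
are birational invariants \cite{CT-V}. Finally put
\[
\Lambda(X)=H^{2d-3}(X,\Z)/N^{d-2}H^{2d-3}(X,\Z).
\]
This is the quotient of $H_3(X,\Z)$ by the classes supported on algebraic surfaces. Ma \cite{Ma1} established the exact sequence
\begin{equation}\label{eqn:Ma}
0\to{}_{tor}\Lambda(X)\to\frac{\KH_4(X,\QZ)}{\KH_4(X,\Z)\otimes\QZ}\to\T(X)\to0.
\end{equation}
If $\CH_0(X)$ is supported in dimension $\leq2$, then $\Lambda(X)$ is finite and the sequence reads
\begin{equation}\label{eqn:Ma small}
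0\to\Lambda(X)\to\KH_4(X,\QZ)\to\Griff(X)\to0.
\end{equation}

The first term of \eqref{eqn:Ma} can be nonzero, by an example of Ottem and Suzuki (\cite{O-S} Corollary 4.2). We show that any part of it can be converted into $1$-cycles, without changing the middle term, by passing to a fibration over $X$.

\begin{theorem}\label{main}
Let $X$ be a smooth complex projective variety and $L\subset\Lambda(X)$ any subgroup of finite index. There exist a smooth projective variety $Z$ and a surjective morphism $f:Z\to X$ with rationally connected general fibre such that $f_*$ is an isomorphism on Kato homology and maps $\Lambda(Z)$ isomorphically onto $L$. There are exact sequences
\begin{equation}\label{eqn:main1}
0\to\Lambda(X)/L\to\Griff(Z)\stackrel{f_*}{\to}\Griff(X)\to0,
\end{equation}
\begin{equation}\label{eqn:main2}
0\to{}_{tor}L\to\frac{\KH_4(X,\QZ)}{\KH_4(X,\Z)\otimes\QZ}\to\T(Z)\to0.
\end{equation}
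In particular, choosing $L$ torsion-free, we get an isomorphism
\begin{equation}\label{eqn:main3}
\frac{\KH_4(X,\QZ)}{\KH_4(X,\Z)\otimes\QZ}\simeq\T(Z).
\end{equation}
If $\CH_0(X)$ is supported in dimension $\leq2$, the choice $L=0$ gives
\[
\KH_4(X,\QZ)\simeq\Griff(Z).
\]
\end{theorem}

Under \eqref{eqn:main3}, the surjection in \eqref{eqn:Ma} becomes the push-forward $\T(Z)\to\T(X)$. The range of $L$ is optimal, since $f_*\Lambda(Z)$ has finite index for every surjective morphism $f$ of smooth projective varieties.

With finite coefficients there is a similar statement in all degrees $\geq3$, in terms of higher Chow groups.

\begin{theorem}\label{all degrees}
For every $X$ and $n>0$ there is a fibration $Z\to X$ of the same kind such that for all $k\geq3$
\[
\KH_k(X,\Z/n)\simeq\Ker\bigl(\CH_1(Z,k-3;\Z/n)\to H_{k-1}(Z,\Z/n)\bigr).
\]
\end{theorem}

The first term of \eqref{eqn:Ma small} is finite, and the middle term is countable of finite exponent. Our third result says that stably there is no other constraint. Let $U_n=\bigoplus_q(\Z/q)^{\oplus\N}$, where $q$ runs over the prime powers dividing $n$.

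\begin{theorem}\label{realization}
Let $0\to L\to H\to G\to0$ be any exact sequence of abelian groups with $L$ finite and $H$ countable and killed by $n$. There is a smooth complex projective variety, with $\CH_0$ supported in dimension $\leq2$, for which \eqref{eqn:Ma small} is isomorphic to
\[
0\to L\to H\oplus U_n\to G\oplus U_n\to0.
\]
\end{theorem}

Thus every finite abelian group occurs as $\Lambda$, and Ma's sequence need not split.

The sequence \eqref{eqn:Ma} is modelled on results of Colliot-Th\'el\`ene--Voisin \cite{CT-V} and Voisin \cite{Vo}. Voisin obtained an isomorphism under the assumption that the coniveau quotient is torsion-free. Later Ma \cite{Ma2} and Schreieder \cite{Sc1} extended the theory to arbitrary codimension. These works concern cycles on $X$ itself.

For rationally connected $X$, Hu--Wu \cite{H-W2}, \cite{H-W3} and Tian--Xu \cite{T-X} have recently proved that $\Lambda(X)$ and $\Griff(X)$ vanish. Building on Tian \cite{Ti}, Hu--Wu also showed that the group $H_2(X,\Z)$ modulo algebraic classes is unchanged by rationally connected fibrations (\cite{H-W1} Theorem 1.2). By Theorem \ref{main}, its degree $3$ analogue $\Lambda(X)$ has no such invariance. Infinite torsion in Griffiths groups was first found by Schreieder \cite{Sc2}, and for all orders by Alexandrou \cite{Al}, for $2$-cycles on fivefolds.

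Our fibrations, which we call Brauer towers, are built from Severi--Brauer varieties and reduced norm hypersurfaces. After the preliminaries in \S\ref{sec:prelim}, we check in \S\ref{sec:Kato} that they preserve Kato homology. In view of \cite{Ti} and \cite{H-W3} we claim no novelty for this statement, but we give a direct proof independent of those papers. The main step is \S\ref{sec:H3}, where we show that every finite index subgroup of $H_3(X,\Z)$ is the image of $H_3(Z,\Z)$ for some Brauer tower. Theorems \ref{main} and \ref{all degrees} follow in \S\ref{sec:T1}, and Theorem \ref{realization} is proved in \S\ref{sec:small}.

\vspace{3mm}

\textbf{Notation.}
Varieties are irreducible and defined over $\C$ unless another field is named. We write ${}_{tor}A$ for the torsion subgroup of $A$. Coefficient groups are $\Z$, $\Q$, $\Z/n$ or $\QZ$. We identify $\mu_n$ with $\Z/n$, and singular with \'etale cohomology for torsion coefficients. A \emph{model} of a smooth variety $V$ over $\C(X)$ is a morphism $Z\to X$ from a smooth projective variety whose generic fibre contains $V$ as a dense open set.

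\section{Preliminaries}\label{sec:prelim}

Let $X$ be smooth and projective. By Bloch--Ogus \cite{B-O}, $\KH_*(X,A)$ is the homology of the Kato complex
\[
\cdots\to\bigoplus_{x\in X_{(k)}}H^k(\C(x),A)\to\bigoplus_{x\in X_{(k-1)}}H^{k-1}(\C(x),A)\to\cdots,
\]
where $X_{(k)}$ is the set of points of dimension $k$. This is the bottom row of the niveau spectral sequence, so it is covariant in $X$. It vanishes in degrees $k>\dim X$. We use two facts from \cite{CT-V} (\S3 and Appendix).

\begin{itemize}
\item The integral Kato complex is torsion-free, and tensoring it with $A$ gives the Kato complex with coefficients in $A$.
\item A correspondence in $\CH_{\dim X}(X\times X')$ acts as a map $\KH_*(X,A)\to\KH_*(X',A)$, compatibly with composition and push-forward. The action is zero if the correspondence vanishes in $\CH_0(X'_{\C(X)})$.
\end{itemize}

The first fact gives
\begin{equation}\label{eqn:Bockstein}
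\frac{\KH_4(X,\QZ)}{\KH_4(X,\Z)\otimes\QZ}\simeq{}_{tor}\KH_3(X,\Z).
\end{equation}
The niveau spectral sequence gives an exact sequence, compatible with push-forward (\cite{Ma1} Proposition 3.3),
\begin{equation}\label{eqn:KH3}
0\to\Lambda(X)\to\KH_3(X,\Z)\to\Griff(X)\to0.
\end{equation}
Ma's theorem says that the image of ${}_{tor}\KH_3(X,\Z)$ in $\Griff(X)$ is $\T(X)$ (\cite{Ma1} Theorem 4.1 and Remark 4.2). Together with \eqref{eqn:Bockstein} this is \eqref{eqn:Ma}. If $\CH_0(X)$ is supported in dimension $\leq2$, then $\KH_k(X,\Z)$ has finite exponent for $k\geq3$ by \cite{CT-V}, and \eqref{eqn:Ma small} is identified with \eqref{eqn:KH3}.

We also need the standard motivic description of Kato homology (cf.~\cite{J-S}). We work in Voevodsky's category of effective motives over $\C$ with coefficients $\Z/n$, for which our reference is \cite{MVW}. Let $Q$ be the cone of the map $\Z/n\to\Z/n(1)$ given by a primitive $n$-th root of unity, and put
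\[
\Phi_k(M)=\Hom(Q[k-1],M).
\]
A map of motives, or of smooth varieties, is a \emph{$\Phi$-equivalence} if it induces isomorphisms on all $\Phi_k$.

\begin{lemma}\label{lem:Phi}
(1) For smooth projective $X$ we have $\Phi_k(M(X))\simeq\KH_k(X,\Z/n)$, and an exact sequence
\[
H_k(X,\Z/n)\to\KH_k(X,\Z/n)\to\CH_1(X,k-3;\Z/n)\to H_{k-1}(X,\Z/n).
\]
Both are compatible with push-forward.

(2) Dense open immersions of smooth varieties, vector bundles, and projectivizations of vector bundles are $\Phi$-equivalences.
\end{lemma}

\begin{proof}
(1) By the comparison theorem of Suslin--Voevodsky \cite{S-V}, we have a map of Borel--Moore homology theories
\[
H_k^{BM}(V,\Z/n)=\Hom(\Z/n[k],M^c(V))\to\Phi_k(M^c(V)).
\]
Let $F$ be a function field of transcendence degree $m$. By the Beilinson--Lichtenbaum conjecture \cite{Voe}, the map of motivic cohomology groups $H^i(F,\Z/n(m-1))\to H^i(F,\Z/n(m))$ is bijective for $i\neq m$. For $i=m$ its source is zero and its target is $H^m(F,\Z/n)$. So the niveau spectral sequence of $\Phi_*(M^c(X))$ has a single nonzero row, and the above map identifies it with the Kato complex. The exact sequence comes from the triangle defining $Q$.

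(2) For smooth projective $X$, the projection $X\times\proj^1\to X$ is an isomorphism on Kato homology. Hence $\Phi_*(M(X)(1))=0$ by (1). As the $M(X)$ generate the effective geometric motives, $\Phi_*(M(1))=0$ for every such motive $M$. Now use the Gysin triangles, homotopy invariance and the projective bundle formula.
\end{proof}

\section{Kato homology of Brauer towers}\label{sec:Kato}

Call a surjective morphism $f:Z\to X$ of smooth projective varieties \emph{elementary} if its generic fibre is geometrically integral and becomes rational over the function field of some product of Severi--Brauer varieties over $\C(X)$. A \emph{Brauer tower} is a composite of elementary morphisms. By \cite{GHS}, a Brauer tower has rationally connected general fibre and induces an isomorphism on $\CH_0$.

\begin{proposition}\label{prop:invariance}
If $f:Z\to X$ is a Brauer tower, then $f_*:\KH_k(Z,A)\to\KH_k(X,A)$ is an isomorphism for all $k$ and $A$.
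\end{proposition}

The proof rests on a version of Tsen's theorem in families. It is in the spirit of Gabber's form of Artin vanishing over valuation rings.

\begin{lemma}\label{lem:Tsen}
Let $T$ be a variety, $C\to\Gm\times T$ a finite morphism, and $\beta\in H^2(C,\mu_m)$. There is an $h$-covering $\{T_i\to T\}$ by normal affine varieties such that $\beta$ maps to zero in each $H^2(C\times_TT_i,\Gm)$.
\end{lemma}

\begin{proof}
Let $R\supset\C$ be a valuation ring of finite rank with algebraically closed fraction field $K$. We first show that $H^2(C,\mu_m)\to H^2(C,\Gm)$ is zero for every finitely presented affine $R$-scheme $C$ with fibres of dimension $\leq1$. We argue by induction on the rank. If $R=K$, then $H^2(C,\mu_m)=0$.

Otherwise let $\mathfrak p$ be the prime of height one, and let $C^h$ be the henselization of $C$ along $C_0=C\otimes R/\mathfrak p$. The complement of $C_0$ in $C$ is $C_K$. We have $\Pic(C^h)=\Pic(C_0)$, and $H^2(C^h,\mu_m)=H^2(C_0,\mu_m)$ by \cite{Ga}. So by induction the image in $H^2(C,\Gm)$ of any class dies on $C^h$. It also dies on $C_K$. By the Mayer--Vietoris sequence, it suffices to show that
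\[
\Pic(C_K)\to\Pic(C^h_K)
\]
is surjective. These schemes are affine, so we may assume they are reduced.

The closure in $C$ of a closed point $y\in C_K$ is $\Spec R'$ with $R\subset R'\subset K$. Either $R'=K$ and the closure misses $C_0$, or $(R',\mathfrak pR')$ is a henselian pair. Hence $y$ has at most one preimage in $C^h_K$. A line bundle on $C_K^h$ comes from $C'_K$ for an affine \'etale neighbourhood $C'$ of $C_0$. There it is given by a divisor supported at smooth points $y'$. If $y$ is the image of $y'$, the pull-back of $\mathcal O(y')$ to $C^h_K$ is either trivial or equal to that of $\mathcal O(y)$. This proves the surjectivity.

To prove the lemma, we may take $T$ affine. Let $K$ be an algebraic closure of $\C(T)$. By the above, each valuation ring of $K$ containing $\mathcal O(T)$ contains a normal finitely generated $\mathcal O(T)$-algebra over which $\beta$ dies in $H^2(-,\Gm)$. By quasi-compactness of the Riemann--Zariski space, finitely many such algebras serve for all valuation rings. Their spectra are refined by an open covering of an alteration of $T$, so they form an $h$-covering.
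\end{proof}

\begin{lemma}\label{lem:SB}
A Severi--Brauer scheme $P\to U$ over a smooth variety is a $\Phi$-equivalence.
\end{lemma}

\begin{proof}
Let $\mathcal A$ be the corresponding Azumaya algebra, of degree $m$. Its class comes from some $\beta\in H^2(U,\mu_m)$. Let $P_N$ be the Severi--Brauer scheme of $M_N(\mathcal A)$, so that $P=P_1\subset P_2\subset\cdots$. A dense open subset of $P_N$ is a vector bundle with zero section $P$. Hence $P\to P_N$ is a $\Phi$-equivalence.

Let $P_N^{[j]}$ be the $j$-fold fibre product over $U$, with $P_N^{[0]}=U$. Consider the augmented \v{C}ech complex $\mathcal D$ with terms
\[
\mathcal D_j=\varinjlim_N\Z_{tr}(P_N^{[j]}),\qquad j\geq0.
\]
For $j\geq1$ the projections $P_N^{[j+1]}\to P_N^{[j]}$ are Severi--Brauer schemes with a section, hence projectivizations of vector bundles. So the simplicial groups $\Phi_k(M(P_N^{[\bullet+1]}))$ are constant. Since $\Phi_k$ commutes with filtered colimits, $\Phi_*$ takes the same values on the unaugmented complex as on $M(P)$. Thus we have to show that $\Phi_*(\mathcal D/n)=0$.

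As $M(\Gm)=\Z/n\oplus\Z/n(1)[1]$, it suffices to show that the groups $\Hom(M(\Gm)[i],\mathcal D/n)$ vanish. They are the homology groups of the total complex of $\mathcal D(\Gm\times\Delta^\bullet)/n$, because a homotopy invariant presheaf with transfers is an acyclic Zariski sheaf on open subsets of $\mathbb A^1$ (\cite{MVW} Lectures 14 and 22).

We apply the following results of \cite{S-V} (\S5 and Theorems 6.7 and 7.6). The presheaf $\Z_{tr}(V)$ extends to a qfh-sheaf, whose sections over a normal variety are the finite correspondences. Every qfh-sheaf admits transfers. If a presheaf $\mathcal G$ admits transfers and its $h$-sheafification is zero, then $\mathcal G(\Delta^\bullet)\otimes^{\mathbf L}\Z/n$ is acyclic. It is therefore enough to prove that the homology presheaves of $T\mapsto\mathcal D(\Gm\times T)$ vanish $h$-locally.

Let $T$ be normal and let $c\in\mathcal D_j(\Gm\times T)$ have boundary zero. The image $C\subset\Gm\times T\times U$ of its support is finite over $\Gm\times T$. By Lemma \ref{lem:Tsen}, after base change to the members of an $h$-covering we may assume that $T$ is normal and affine, that $c$ is supported over $C$, and that $\mathcal A|_C=\mathcal End(\mathcal E)$ for a vector bundle $\mathcal E$. Since $C$ is affine, $\mathcal E^{\oplus N}$ has a nowhere vanishing section for large $N$. This gives a $U$-morphism $s:C\to P_N$. The correspondences supported on $C\times_UP_N^{[\bullet]}$ form a subcomplex containing $c$. Push-forward along $(x,p)\mapsto(x,s(x),p)$ contracts this subcomplex, so $c$ is a boundary.
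\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:invariance}]
We may assume $f$ elementary. Let $V$ be its generic fibre over $F=\C(X)$, and let $P$ be a product of Severi--Brauer varieties with $V_{F(P)}$ rational. Each of the extensions
\[
F(P)/F,\qquad F(V\times P)/F(V),\qquad F(V\times P)/F(P)
\]
is a succession of function fields of Severi--Brauer varieties, split in the last case. By Lemmas \ref{lem:Phi} and \ref{lem:SB}, the corresponding morphisms of smooth projective varieties are $\Phi$-equivalences. Hence so is $f$. This settles $A=\Z/n$.

Choose a subvariety of $Z$ generically finite of degree $N$ over $X$, and view it as a correspondence $\Gamma$ from $X$ to $Z$. Then $f\circ\Gamma=N\Delta_X$. Over the generic point of the source, $\Gamma\circ f-N\Delta_Z$ is a $0$-cycle of degree $0$ on the geometrically rational variety $V_{\C(Z)}$, hence is torsion. This settles $A=\Q$. The cone of $f_*$ on integral Kato complexes is now acyclic after tensoring with $\Q$ and with every $\Z/n$. So it is acyclic, which gives the remaining cases.
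\end{proof}

\section{Singular homology of Brauer towers}\label{sec:H3}

Let $X$ be smooth and projective of dimension $d$, and put $F=\C(X)$.

\begin{theorem}\label{thm:H3}
Every finite subgroup of $H^3(X,\QZ)$ is the kernel of $f^*$ for some Brauer tower $f:Z\to X$. Equivalently, every subgroup of finite index in $H_3(X,\Z)$ is of the form $f_*H_3(Z,\Z)$.
\end{theorem}

The two statements are equivalent because $H^3(-,\QZ)=\Hom(H_3(-,\Z),\QZ)$. We may assume $d\geq2$. We will kill a given class first at the generic point and then globally, taking care to kill nothing else. The first step uses the splitting varieties of Merkurjev--Suslin \cite{M-S}. The second is inspired by the disconnected discriminant of Artin--Mumford \cite{A-M}.

We recall some consequences of purity, with coefficients $\QZ$ or $\Z/p$. For a divisor $W\subset X$, the group $H^3_W(X)$ consists of the families $\gamma=(\gamma_D)$, where $D$ runs over the components of $W$ and $\gamma_D\in H^1(\C(D))$, whose residues add up to zero at each point of codimension $2$. We call such a family a \emph{cocycle} and write $[\gamma]\in H^3(X)$ for its class. A class is of this form if and only if it vanishes in $H^3(F)$. We have $[\gamma]=0$ if and only if $\gamma$ is the family of residues $\partial\beta$ of some $\beta\in H^2(F)\subset\Br(F)$. Cocycles pull back along a dominant morphism $f$, compatibly with $\partial$, and $f^*\gamma$ is supported on the preimage of the support of $\gamma$.

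For each prime divisor $D\subset X$ we identify the completion $F_D$ with $\C(D)(\!(\pi)\!)$.

\begin{lemma}\label{lem:kernel}
Let $V$ be a smooth variety over $F$ such that $H^3(F,\QZ)\to H^3(V,\QZ)$ is injective and $\Br(F)\to\Br(V)$ is surjective. Let $f:Z\to X$ be a model of $V$. Then every class in $H^3(X,\QZ)$ killed by $f^*$ is represented by a cocycle $\gamma$ with the following property: for each $D$ and each extension $\kappa/\C(D)$ with $V(\kappa(\!(\pi)\!))\neq\emptyset$, the class $\gamma_D$ dies in $H^1(\kappa,\QZ)$.
\end{lemma}

\begin{proof}
By the first hypothesis the class is some $[\gamma]$. Then $f^*\gamma=\partial b$ with $b\in\Br(\C(Z))$. The class $b$ is unramified on $V$, so it comes from some $b_0\in\Br(F)$. Replacing $\gamma$ by $\gamma-\partial b_0$, we get $f^*\gamma=0$ in $H^3_{f^{-1}W}(Z)$, where $W$ is the support of $\gamma$.

Let $D\subset W$. A point of $V(\kappa(\!(\pi)\!))$ extends to an $X$-morphism $\Spec\kappa[\![\pi]\!]\to Z$. So the pull-back of $\gamma$ to $H^3_{(\pi)}(\kappa[\![\pi]\!])=H^1(\kappa)$ is zero. This pull-back is the restriction of $\gamma_D$.
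\end{proof}

From now on $p$ is a prime.

\begin{lemma}\label{lem:generic}
For $\alpha\in H^3(X,\Z/p)$ there is a Brauer tower $f:Z\to X$ such that $f^*\alpha$ vanishes at the generic point and $f^*$ is injective on $H^3(X,\QZ)$.
\end{lemma}

\begin{proof}
By \cite{Voe}, the image of $\alpha$ in $H^3(F,\Z/p)$ is a sum of symbols. By induction on their number, it suffices to kill one symbol $(a,b,c)$ by an elementary morphism which is injective on $H^3(X,\QZ)$.

Let $\mathcal A$ be the cyclic algebra $(a,b)$ of degree $p$, and let $V$ be the variety $\mathrm{Nrd}_{\mathcal A}(x)=c$. By \cite{M-S} Theorem 12.2, $V$ has a point over an extension of $F$ if and only if $(a,b,c)$ vanishes there. In particular the symbol dies in $F(V)$. Over a splitting field of $\mathcal A$ we have $V\simeq SL_p$, so a model $f$ of $V$ is elementary. Since $H^i(SL_p,\QZ)=0$ for $i=1,2$, the Hochschild--Serre spectral sequence shows that $H^i(F,\QZ)\to H^i(V,\QZ)$ is bijective for $i=2$ and injective for $i=3$. Thus Lemma \ref{lem:kernel} applies.

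Over $F_D$, write $(a,b,c)=\xi_3+(\pi)\cup\xi_2$ with $\xi_i\in H^i(\C(D),\Z/p)$. Both $\xi_i$ are sums of symbols of length $\geq2$. So they die over the function field $\kappa$ of a product of Severi--Brauer varieties over $\C(D)$, and then $V(\kappa(\!(\pi)\!))\neq\emptyset$. As $\C(D)$ is algebraically closed in $\kappa$, restriction to $\kappa$ is injective on $H^1$. Hence the cocycle in Lemma \ref{lem:kernel} is zero.
\end{proof}

\begin{lemma}\label{lem:moving}
Suppose that $\alpha\in H^3(X,\Z/p)$ vanishes at the generic point. Then $\alpha$ is represented by cocycles $\gamma_0,\dots,\gamma_d$, with supports $W_0,\dots,W_d$, such that
\begin{enumerate}
\item no two $W_i$ have a common component, and $W_0\cap\dots\cap W_d=\emptyset$;
\item every cocycle of the form $\sum_i\sum_{D\subset W_i}m_D\gamma_{i,D}$ with $m_D\in\Z/p$ is a linear combination of the $\gamma_i$.
\end{enumerate}
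\end{lemma}

\begin{proof}
We construct the $\gamma_i$ in turn, and mark finitely many codimension $2$ points of $X$ on each $W_i$. At step $i$, let $\Sigma$ be the finite set consisting of the points already marked and the generic points of $W_0,\dots,W_{i-1}$ and of $W_0\cap\dots\cap W_{i-1}$.

By the Bloch--Ogus--Gabber theorem (\cite{CT-H-K} \S2), $\alpha$ vanishes on the semi-local ring at $\Sigma$. So $\alpha=[\gamma]$, where the support $D_1\cup\dots\cup D_r$ of $\gamma$ avoids $\Sigma$. By Bertini's theorem there are a further prime divisor $D_0$ avoiding $\Sigma$ and a function $x\in F^\times$ with
\[
\mathrm{div}(x)\equiv D_0+\dots+D_r\pmod p.
\]
Next take a general member $D_\infty$ of a very ample linear system divisible by $p$, and $y\in F^\times$ with $\mathrm{div}(y)\equiv D_\infty\pmod p$. Put $\gamma_i=\gamma+\partial(x,y)$, and mark one generic point of $D_j\cap D_\infty$ for each $0\leq j\leq r$.

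Since $D_\infty$ is general, it avoids $\Sigma$, and each new marked point lies on no other $D_{j'}$ and on none of $W_0,\dots,W_{i-1}$. Moreover $D_j$ and $D_\infty$ are smooth and transversal at this point, and $\gamma_{D_j}$ is unramified there. So the components of $\gamma_i$ along $D_j$ and $D_\infty$ have opposite nonzero residues there. In particular $W_i=D_0\cup\dots\cup D_r\cup D_\infty$.

As $W_i$ avoids $\Sigma$, the intersection $W_0\cap\dots\cap W_i$ has codimension $>i$, and (1) follows. The later divisors avoid the points just marked. So in (2) the cocycle condition at these points gives $m_{D_j}=m_{D_\infty}$ for all $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:H3}]
By induction on the order of the subgroup, it suffices to treat a subgroup of prime order $p$. Lift a generator to $\alpha\in H^3(X,\Z/p)$. By Lemma \ref{lem:generic} we may assume that $\alpha$ vanishes at the generic point. Take cocycles as in Lemma \ref{lem:moving} and write
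\[
\gamma_i-\gamma_0=\partial\beta_i,\qquad\beta_i\in H^2(F,\Z/p),\quad 1\leq i\leq d.
\]
Let $V$ be a product of Severi--Brauer varieties with classes $\beta_1,\dots,\beta_d$, and let $f:Z\to X$ be a model of $V$. It is elementary. The $\beta_i$ die in $\C(Z)$, so the cocycles $f^*\gamma_i$ are all equal. Their support lies in $f^{-1}(W_0\cap\dots\cap W_d)=\emptyset$. Hence $f^*\alpha=0$.

It remains to bound the kernel. The variety $V_{\bar F}$ is a product of projective spaces, and $\Pic(V)$ has finite index in $\Pic(V_{\bar F})$. So $H^1(V_{\bar F},\QZ)=0$, and $\Pic(V)\otimes\QZ$ maps onto $H^2(V_{\bar F},\QZ)$. The Hochschild--Serre spectral sequence now gives both hypotheses of Lemma \ref{lem:kernel}.

Let $D$ be a prime divisor. Over $F_D$ write $\beta_i=\beta_i'+(\pi)\cup\partial_D\beta_i$ with $\beta_i'\in\Br(\C(D))$. If $D\subset W_j$, all $\partial_D\beta_i$ are multiples of $\gamma_{j,D}$, and we let $\kappa_0/\C(D)$ be the cyclic extension defined by $\gamma_{j,D}$. If $D$ lies in no $W_j$, the residues vanish and we let $\kappa_0=\C(D)$. Let $\kappa$ be the function field of a product of Severi--Brauer varieties over $\kappa_0$ which splits the $\beta'_i$. Then $V(\kappa(\!(\pi)\!))\neq\emptyset$. The kernel of $H^1(\C(D),\QZ)\to H^1(\kappa,\QZ)$ is generated by $\gamma_{j,D}$ in the first case and is zero in the second.

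By Lemma \ref{lem:kernel}, a class killed by $f^*$ is thus represented by a cocycle as in Lemma \ref{lem:moving} (2). It is therefore a multiple of the image of $\alpha$.
\end{proof}

In higher degrees we can still kill every class, though without control of the kernel.

\begin{proposition}\label{prop:kill all}
For every $n>0$ there is a Brauer tower $f:Z\to X$ such that $f^*=0$ on $H^k(X,\Z/n)$ for all $k\geq3$.
\end{proposition}

\begin{proof}
Consider the Leray spectral sequence $H^i(X,\HH^j(\Z/n))\Rightarrow H^{i+j}(X,\Z/n)$, which is contravariant in $X$. The abutment is finite, and its filtration in degree $k$ has at most $k+1$ steps. So it suffices to kill any one class $a\in H^i(X,\HH^j(\Z/n))$ with $i+j\geq3$, and then to iterate. This group vanishes for $i>j$ by \cite{B-O}, so we may assume $j\geq2$.

Zariski cohomology commutes with filtered colimits. Hence $a$ comes from a subsheaf $\mathcal G\subset\HH^j(\Z/n)$ generated by finitely many local sections. In $H^j(F,\Z/n)$ these sections are sums of symbols of length $\geq2$, so they die over the function field of a product of Severi--Brauer varieties. Let $f:Z\to X$ be a model of this product. Sections of $\HH^j(\Z/n)$ on $Z$ inject into $H^j(\C(Z),\Z/n)$ by \cite{B-O}. So $\mathcal G\to f_*\HH^j(\Z/n)$ is zero, and $f^*a=0$.
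\end{proof}

\section{Torsion Abel--Jacobi kernel in $\Griff(Z)$}\label{sec:T1}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{thm:H3} there is a Brauer tower $f:Z\to X$ such that $f_*H_3(Z,\Z)$ is the preimage of $L$ in $H_3(X,\Z)$. From \eqref{eqn:KH3} we get a commutative diagram with exact rows
\[
\begin{CD}
0@>>>\Lambda(Z)@>>>\KH_3(Z,\Z)@>>>\Griff(Z)@>>>0\\
@.@VVV@VV{\simeq}V@VVV\\
0@>>>\Lambda(X)@>>>\KH_3(X,\Z)@>>>\Griff(X)@>>>0.
\end{CD}
\]
The middle arrow is an isomorphism by Proposition \ref{prop:invariance}. So the left arrow is injective, and its image is $L$ by construction. The snake lemma gives \eqref{eqn:main1}. The sequence \eqref{eqn:Ma} for $Z$, combined with Proposition \ref{prop:invariance} for $k=4$, gives \eqref{eqn:main2}.

Since $\Lambda(X)$ is finitely generated, it has a torsion-free subgroup of finite index, whence \eqref{eqn:main3}. If $\CH_0(X)$ is supported in dimension $\leq2$, then $\Lambda(X)$ is finite and we may take $L=0$. In that case $\KH_4(X,\QZ)\simeq\KH_3(X,\Z)\simeq\Griff(Z)$.
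\end{proof}

\begin{proof}[Proof of Theorem \ref{all degrees}]
Take $f$ as in Proposition \ref{prop:kill all}. By duality $f_*=0$ on $H_k(Z,\Z/n)$ for $k\geq3$. The composite
\[
H_k(Z,\Z/n)\to\KH_k(Z,\Z/n)\simeq\KH_k(X,\Z/n)
\]
factors through this map, so it is zero. Now apply Lemma \ref{lem:Phi} (1) to $Z$.
\end{proof}

\begin{remark}
(1) Any two Brauer towers over $X$ are dominated by a third, which is a Brauer tower over both: take a model of the fibre product. Once $\Lambda(Z)$ is torsion-free, it remains so for every tower over $Z$. Thus the groups $\T(Z)$ stabilize, and the middle term of \eqref{eqn:Ma} is canonically $\varprojlim_Z\T(Z)$.

(2) If $H^{3,0}(X)\neq0$, then $\Lambda(X)$ is infinite. By \eqref{eqn:main1}, every finite cyclic group is then the kernel of $\Griff(Z)\to\Griff(X)$ for some rationally connected fibration over the fixed variety $X$.
\end{remark}

\section{Varieties with $\CH_0$ supported on a surface}\label{sec:small}

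Theorem \ref{main} lets us move $\Lambda$ inside $\KH_3$. To prove Theorem \ref{realization} we also need varieties for which both groups are large enough.

\begin{proposition}\label{prop:example}
There is a smooth projective surface $Y$ such that for every $q\geq2$ there is a smooth projective surface $S$ with the following properties.
\begin{enumerate}
\item $\CH_0(S)=\Z$, and $q(\Delta_S-S\times s)$ vanishes in $\CH_0(S_{\C(S)})$ for $s\in S$.
\item $\Lambda(S\times Y)$ contains an element of order $q$.
\item $\Griff(S\times Y)$ contains $(\Z/q)^{\oplus\N}$.
\end{enumerate}
\end{proposition}

Since $\KH_3(Y,\Z)=0$, property (1) implies that $q$ kills $\KH_3(S\times Y,\Z)$. Our proof of (2) adapts the degeneration arguments of Benoist--Ottem \cite{Be-O} and Colliot-Th\'el\`ene \cite{CT}, the latter based on a method of Gabber. In (3) we separate cycles by the branch loci of isogenous families, an idea of Nori \cite{No}.

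\subsection*{The surface $Y$}
Let $m_1,\dots,m_4\in\C$ be algebraically independent over $\Q$, and let $k$ be the algebraic closure of $\Q(m_1,\dots,m_4)$. Let $B\to\proj^1$ be the double cover branched at the $m_i$. Let $Y\to B$ be the minimal elliptic surface obtained by pulling back the Legendre family. It is defined over $k$. Since it has a section and singular fibres, $H_1$ of a fibre maps to zero in $H_1(Y,\Z)$.

Choose a disc in $\proj^1-\{0,1,\infty,m_4\}$ containing $m_1,m_2,m_3$. Inside it, choose arcs from $m_1$ to $m_2$ and from $m_2$ to $m_3$ which meet only at $m_2$. Their preimages in $B$ are loops $c$ and $c'$ with $c\cdot c'=\pm1$. The Legendre family is topologically trivial over the disc. So a class $e$ in $H_1$ of the fibre gives classes $c\times e$ and $c'\times e$ in $H_2(Y,\Z)=H^2(Y,\Z)$.

\begin{lemma}\label{lem:Y}
If $e$ is primitive, then $c\times e$ has order $q$ in $H^2(\C(Y),\Z/q)$.
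\end{lemma}

\begin{proof}
Choose $e'$ with $e\cdot e'=1$ and put $\eta=c'\times e'$. Then $(c\times e)\cdot\eta=\pm1$. Turning $m_2$ and $m_3$ around each other $N$ times sends $c\times e'$ to $c\times e'\pm2N\eta$. As the $m_i$ are very general, some $N>0$ fixes every class in $\NS(Y)$. Hence $\eta$ is orthogonal to $\NS(Y)$. Since $\NS(Y)$ generates the kernel of $H^2(Y,\Z/q)\to H^2(\C(Y),\Z/q)$, the lemma follows.
\end{proof}

\subsection*{The surface $S$}
Let $E$ be an elliptic curve with a point $\sigma$ of order $q$, and put $J=E/\langle\sigma\rangle$. For $b\neq0,\pm1$, let $C$ be the smooth projective curve
\[
u^q=h(y),\qquad h(y)=\frac{(y-1)(y+b)}{(y-b)(y+1)}.
\]
Let $\zeta$ be a primitive $q$-th root of unity. The automorphisms
\[
\rho(x,y,u)=(x+\sigma,y,\zeta u),\qquad\iota(x,y,u)=(-x,-y,u^{-1})
\]
of $E\times C$ generate a dihedral group. Let $S'=(E\times C)/\langle\rho\rangle$, and let $S$ be the minimal resolution of $S'/\langle\iota\rangle$.

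The function $y^2$ makes $S$ an elliptic surface over $\proj^1$. It has fibres of type $I_0^*$ over $0$ and $\infty$, and fibres of multiplicity $q$ over $1$ and $b^2$. Hence $\pi_1(S)=\Z/q$. There is no invariant holomorphic $2$-form on $E\times C$, so $p_g(S)=0$, and $\CH_0(S)=\Z$ by \cite{BKL}. For such a surface, Kahn \cite{Ka} proved that the order of $\Delta_S-S\times s$ in $\CH_0(S_{\C(S)})$ is the exponent of ${}_{tor}\NS(S)$. This gives (1).

Let $\chi\in H^1(S,\Z/q)$ be the class of the \'etale covering given by a $q$-th root of $g=(y^2-1)/(y^2-b^2)$. We have
\[
g/h=(y+1)^2/(y+b)^2.
\]
So on $S'-\{y=-1,-b\}$, the class $\chi$ is the sum of the Kummer class of the unit $g/h$ and the class of $E\times C\to S'$. The latter covering is the pull-back of $E\to J$ along $S'\to J$. We identify $J$ with the reduced fibre of $S$ over $y^2=1$. Then $\chi|_J$ is the class of $E\to J$.

We now choose the parameters. Let $K$ be the completion of an algebraic closure of $k(\!(\pi)\!)$, and fix a $k$-isomorphism of abstract fields $K\simeq\C$. Let $E$ be the Tate curve $K^\times/\pi^{q\Z}$ with $\sigma=\pi$, so that $J=K^\times/\pi^{\Z}$. Choose $b\in1+\pi k[\![\pi]\!]$ transcendental over $k(j(E))$.

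Let $\mathrm{pr}:S\times Y\to Y$ be the projection. Using Poincar\'e duality on $Y$ and restriction to the generic point, define
\[
\theta:H_3(S\times Y,\Z)\to H^2(\C(Y),\Z/q),\qquad w\mapsto\mathrm{pr}_*(\chi\cap w).
\]

\begin{lemma}\label{lem:theta}
The map $\theta$ factors through $\Lambda(S\times Y)$.
\end{lemma}

\begin{proof}
We first check that $\chi$ is trivial at every point of $S$ over a complete valued extension $K'$ of $K$. If $|y^2-1|\geq1$, then $|g-1|<1$ and $g$ is a $q$-th power. Otherwise the point lifts to a point of $S'$ with $|y-1|<1$. There $|g/h-1|<1$, so $g/h$ is a $q$-th power. Moreover $E(K')\to J(K')$ is surjective by Tate uniformization. So $\chi$ is again trivial.

Let $w\in H_3(W,\Z)$, where $W\subset S\times Y$ is closed of dimension $\leq2$. Over a dense open set $U\subset Y$, the map $W_U\to U$ is finite \'etale, with $W_U$ possibly empty. The class $w$ restricts to some $\omega\in H^{BM}_3(W_U,\Z/q)=H^1(W_U,\Z/q)$, and $\theta(w)$ is, up to sign, the corestriction of $\chi\cup\omega$.

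Let $M$ be the completion of $K(Y)$ for the Gauss valuation. Its residue field is $k(Y)$. The fibre of $W_U$ over $M$ is a finite union of spectra of complete fields, so $\chi$ vanishes on it. Hence $\theta(w)$ dies in $H^2(M,\Z/q)$. On the other hand, $\theta(w)$ comes from $H^2(Y_K,\Z/q)=H^2(Y_k,\Z/q)$. The map $H^2(k(Y),\Z/q)\to H^2(M,\Z/q)$ is an isomorphism, because $M$ is henselian with divisible value group. So $\theta(w)=0$.
\end{proof}

Let $\ell$ generate $H_1(S,\Z)=\Z/q$ and let $e$ be primitive. Then $\theta(\ell\times c\times e)$ is a unit multiple of $c\times e$. By Lemmas \ref{lem:Y} and \ref{lem:theta}, the class $\ell\times c\times e$ has order $q$ in $\Lambda(S\times Y)$. This gives (2).

\begin{proof}[Proof of Proposition \ref{prop:example} (3)]
For $t$ in the upper half plane $\uhp$, put
\[
E_t=\C/(\Z+\Z qt),\qquad\sigma=t,\qquad J_t=\C/(\Z+\Z t).
\]
Keeping $b$ fixed, we obtain a family $S_t\supset J_t$, with $S=S_{t_0}$ for some $t_0$. It is pulled back from an algebraic family over a modular curve $T$, defined over $k(b)$. We fix a topological trivialization of the triples $(S_t,J_t,0)$ over $\uhp$.

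Let $\lambda:\uhp\to\proj^1-\{0,1,\infty\}$ be the modular function, so that the Legendre family pulls back to $(J_t)$. Fix a prime $r\nmid q$. For $j\geq1$, let $\uhp_j\to\uhp$ be the pull-back of $B\to\proj^1$ along $t\mapsto\lambda(r^jt)$. A point $\tilde t\in\uhp_j$ over $t$ identifies $J_{r^jt}$ with a fibre of $Y$. Multiplication by $r^j$ is an isogeny $J_t\to J_{r^jt}$ of degree $r^j$, and its graph gives a map
\[
\phi_{\tilde t}:J_t\to J_t\times Y\subset S_t\times Y.
\]
The branch sets of the coverings $\uhp_j\to\uhp$ are discrete and pairwise disjoint. Indeed, a common branch point would give a cyclic isogeny of degree $>1$ between two Legendre curves with parameters among the $m_i$. But these curves are pairwise non-isogenous and have no complex multiplication.

Choose $\tilde t_j\in\uhp_j$ over $t_0$. Choose also a point $y_0$ and a smooth fibre $Y_0$ of $Y$, both defined over $k$. By the K\"unneth formula on $J\times Y$, the cycles
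\[
z_j=\phi_{\tilde t_j}(J)-J\times y_0-r^j(0\times Y_0)
\]
are homologous to zero. Their classes in $\Griff(S\times Y)$ are killed by $q$. Suppose that a finite sum $z=\sum_{j\in I}a_jz_j$ is algebraically equivalent to zero. We must show that $q$ divides $a_i$ for each $i\in I$.

The cycle $z$ bounds a $3$-chain $v$ in a closed algebraic subset $W\subset S\times Y$ of dimension $\leq2$. Choose an algebraically closed subfield $k'\supset k(b)$ of $\C$ such that $j(E)$ is transcendental over $k'$ and $W$ is defined over the algebraic closure of $k'(j(E))$. Then $t_0$ gives a generic point of $T_{k'}$. The union of the conjugates of $W$ spreads out to a family $W_t\subset S_t\times Y$ over $T$, defined over $k'$. We enlarge it so that $W_t$ contains $J_t\times y_0$, $0\times Y_0$, and the graphs of all isogenies of degree $r^j$, $j\in I$, from $J_t$ to fibres of $Y$. We still have $\dim W_{t_0}\leq2$. By \cite{Ve}, the pairs $(S_t\times Y,W_t)$ are topologically locally trivial away from finitely many $k'$-points of $T$. So they are locally trivial away from a discrete subset of $\uhp$ not containing $t_0$.

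Lift the arc from $m_1$ to $m_2$ along $t\mapsto\lambda(r^it)$. Perturb the lift, keeping its ends fixed, so that it misses the branch points of $\uhp_j$ for $j\in I-\{i\}$. Let $\delta$ be a loop at $t_0$ which goes to a thin neighbourhood of this arc, runs once along its boundary, and returns the same way. We take $\delta$ to avoid the discrete sets above. Its lifts $\delta_j$ to $\uhp_j$ starting at $\tilde t_j$ are closed. For $j\neq i$ the loop $\delta_j$ is null-homotopic. The loop $\delta_i$ is freely homotopic to the circle over the arc, which maps to $\pm c$ in $B$.

Denote by $\phi(J\times\delta_j|_{[0,s]})$ the $3$-chain swept out by the curves $\phi_{\delta_j(s')}(J)$ for $0\leq s'\leq s$. With the appropriate orientation, the chains
\[
v+\sum_{j\in I}a_j\,\phi(J\times\delta_j|_{[0,s]}),\qquad 0\leq s\leq1,
\]
form a continuous family of relative cycles of the pairs $(S_{\delta(s)}\times Y,W_{\delta(s)})$. The relative class is zero for $s=0$, hence also for $s=1$. So $a_i\,\phi(J\times\delta_i)$ comes from $H_3(W_{t_0},\Z)$, and Lemma \ref{lem:theta} gives
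\[
a_i\,\theta(\phi(J\times\delta_i))=0.
\]
Since $\chi|_J$ is the class of $E\to J$, the class $\chi\cap[J]$ is a unit multiple of the loop $1\in\Z+\Z t$. The isogeny sends this loop to $r^ie$ with $e$ primitive. Thus $\theta(\phi(J\times\delta_i))$ is a unit multiple of $c\times e$. By Lemma \ref{lem:Y}, $q$ divides $a_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{realization}]
By Pr\"ufer's theorem, a countable group $H'$ killed by $n$ is a direct sum of cyclic groups of prime power order. In particular $H'\oplus U_n\simeq U_n$. Write $H=H_0\oplus H_1$, where $H_0=\bigoplus_{i\leq m}\Z/q_i$ is finite and contains $L$, and the $q_i$ are prime powers. Extend the list to $q_1,\dots,q_l$ so that it consists of all the prime powers dividing $n$, with repetitions allowed. Let $S_i$ be the surface given by Proposition \ref{prop:example} for $q_i$, and put
\[
X=Y\times S_1\times\dots\times S_l.
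\]
By property (1), $\CH_0(X)$ is supported on a copy of $Y$, and $n$ kills $\KH_3(X,\Z)$. This group is countable by \eqref{eqn:KH3}.

Consider the inclusions $S_i\times Y\to X$ given by base points, and the projections $X\to S_j\times Y$. Their composite is the identity for $i=j$ and factors through $Y$ for $i\neq j$. As $\KH_3(Y,\Z)=0$, the group $\bigoplus_i\KH_3(S_i\times Y,\Z)$ is a direct summand of $\KH_3(X,\Z)$.

In the $\Z/q_i$-module $\KH_3(S_i\times Y,\Z)$, the element from (2) and lifts of the classes from (3) form a basis of a free submodule. Free $\Z/q_i$-modules are injective, so this submodule is a direct summand. Identifying $H_0$ with the span of the elements from (2) for $i\leq m$, we obtain
\[
\KH_3(X,\Z)=H_0\oplus U,\qquad H_0\subset\Lambda(X),
\]
where $U$ has $U_n$ as a direct summand. Hence $U\simeq U_n\simeq H_1\oplus U_n$.

The group $\Lambda(X)$ is finite, so we may apply Theorem \ref{main} to $L\subset H_0$. The resulting variety $Z$ has $\CH_0(Z)\simeq\CH_0(X)$ supported in dimension $\leq2$. The inclusion $\Lambda(Z)\subset\KH_3(Z,\Z)$ is isomorphic to $L\subset H\oplus U_n$, as required.
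\end{proof}

\begin{remark}
We do not know whether the summand $U_n$ can be omitted from Theorem \ref{realization}. This would require a variety whose Griffiths group of $1$-cycles is finite and nonzero. Without the hypothesis on $\CH_0$, we also do not know whether the middle term of \eqref{eqn:Ma} always has finite exponent.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Al}
Alexandrou, T. \textit{Torsion in Griffiths groups.} arXiv:2303.04083.

\bibitem{A-M}
Artin, M.; Mumford, D. \textit{Some elementary examples of unirational varieties which are not rational.} Proc. London Math. Soc. (3) \textbf{25} (1972), 75--95.

\bibitem{Be-O}
Benoist, O.; Ottem, J. C. \textit{Failure of the integral Hodge conjecture for threefolds of Kodaira dimension zero.} Comment. Math. Helv. \textbf{95} (2020), 27--35.

\bibitem{BKL}
Bloch, S.; Kas, A.; Lieberman, D. \textit{Zero cycles on surfaces with $p_g=0$.} Compositio Math. \textbf{33} (1976), 135--145.

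\bibitem{B-O}
Bloch, S.; Ogus, A. \textit{Gersten's conjecture and the homology of schemes.} Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{7} (1974), 181--201.

\bibitem{CT}
Colliot-Th\'el\`ene, J.-L. \textit{Cohomologie non ramifi\'ee dans le produit avec une courbe elliptique.} Manuscripta Math. \textbf{160} (2019), 561--565.

\bibitem{CT-H-K}
Colliot-Th\'el\`ene, J.-L.; Hoobler, R.; Kahn, B. \textit{The Bloch--Ogus--Gabber theorem.} Fields Inst. Commun. \textbf{16} (1997), 31--94.

\bibitem{CT-V}
Colliot-Th\'el\`ene, J.-L.; Voisin, C. \textit{Cohomologie non ramifi\'ee et conjecture de Hodge enti\`ere.} Duke Math. J. \textbf{161} (2012), 735--801.

\bibitem{Ga}
Gabber, O. \textit{Affine analog of the proper base change theorem.} Israel J. Math. \textbf{87} (1994), 325--335.

\bibitem{GHS}
Graber, T.; Harris, J.; Starr, J. \textit{Families of rationally connected varieties.} J. Amer. Math. Soc. \textbf{16} (2003), 57--67.

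\bibitem{H-W1}
Hu, W.; Wu, P. \textit{The integral Hodge conjecture for one-cycles on rationally connected varieties.} arXiv:2612.11775.

\bibitem{H-W2}
Hu, W.; Wu, P. \textit{One-cycles on rationally connected varieties.} arXiv:2612.01264.

\bibitem{H-W3}
Hu, W.; Wu, P. \textit{The integral Lawson cycle map for one-cycles on rational connected varieties.} arXiv:2612.14622.

\bibitem{J-S}
Jannsen, U.; Saito, S. \textit{Kato conjecture and motivic cohomology over finite fields.} arXiv:0910.2815.

\bibitem{Ka}
Kahn, B. \textit{Torsion order of smooth projective surfaces.} With an appendix by J.-L. Colliot-Th\'el\`ene. Comment. Math. Helv. \textbf{92} (2017), 839--857.

\bibitem{Ma1}
Ma, S. \textit{Torsion 1-cycles and the coniveau spectral sequence.} Doc. Math. \textbf{22} (2017), 1501--1517; arXiv:1606.06876.

\bibitem{Ma2}
Ma, S. \textit{Unramified cohomology, integral coniveau filtration and Griffiths group.} arXiv:2009.14447.

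\bibitem{MVW}
Mazza, C.; Voevodsky, V.; Weibel, C. \textit{Lecture notes on motivic cohomology.} Clay Math. Monographs \textbf{2}, Amer. Math. Soc., 2006.

\bibitem{M-S}
Merkurjev, A. S.; Suslin, A. A. \textit{K-cohomology of Severi--Brauer varieties and the norm residue homomorphism.} Math. USSR-Izv. \textbf{21} (1983), 307--340.

\bibitem{No}
Nori, M. V. \textit{Cycles on the generic abelian threefold.} Proc. Indian Acad. Sci. Math. Sci. \textbf{99} (1989), 191--196.

\bibitem{O-S}
Ottem, J. C.; Suzuki, F. \textit{A pencil of Enriques surfaces with non-algebraic integral Hodge classes.} Math. Ann. \textbf{377} (2020), 183--197.

\bibitem{Sc1}
Schreieder, S. \textit{Refined unramified cohomology of schemes.} arXiv:2010.05814.

\bibitem{Sc2}
Schreieder, S. \textit{Infinite torsion in Griffiths groups.} arXiv:2011.15047.

\bibitem{S-V}
Suslin, A.; Voevodsky, V. \textit{Singular homology of abstract algebraic varieties.} Invent. Math. \textbf{123} (1996), 61--94.

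\bibitem{Ti}
Tian, Z. \textit{Zero cycles on rationally connected varieties over Laurent fields.} arXiv:2010.04996.

\bibitem{T-X}
Tian, Z.; Xu, Z. \textit{Integral Tate conjecture for one-cycles and local-global principle for rationally connected varieties.} arXiv:2612.03876.

\bibitem{Ve}
Verdier, J.-L. \textit{Stratifications de Whitney et th\'eor\`eme de Bertini--Sard.} Invent. Math. \textbf{36} (1976), 295--312.

\bibitem{Voe}
Voevodsky, V. \textit{On motivic cohomology with $\Z/l$-coefficients.} Ann. of Math. (2) \textbf{174} (2011), 401--438.

\bibitem{Vo}
Voisin, C. \textit{Degree 4 unramified cohomology with finite coefficients and torsion codimension 3 cycles.} In ``Geometry and arithmetic'', 347--368, Eur. Math. Soc., 2012.

\end{thebibliography}

\end{document}
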